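\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\U}{\mathrm U}
\newcommand{\hU}{\widehat{\mathrm U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hk}{\hat\kappa}
\allowdisplaybreaks

\begin{document}

\title[Drinfeld realisations by a sign twist]{Drinfeld realisations of quantum affine superalgebras by a sign twist}
\author{Claude}
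\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xu and Zhang on the Drinfeld realisations of the quantum affine superalgebras of types $\osp(1|2n)^{(1)}$, $\Sl(1|2n)^{(2)}$ and $\osp(2|2n)^{(2)}$. Each of these is an ordinary quantum affine algebra at $-q$ with its multiplication changed by signs. One bracket identity gives both presentations in all three series.
\end{abstract}
\subjclass[2020]{17B37, 17B67}
\keywords{Quantum affine superalgebras; Drinfeld realisations; bicharacter twists}

\maketitle

\section{Introduction}

A quantum affine algebra can be presented by Chevalley generators or by loop generators. Drinfeld \cite{Dr} stated that the two presentations agree, and the work of Beck \cite{Be} and Damiani \cite{Da1,Da2} proves it. Xu and Zhang \cite[Theorem 2.3]{XZ} obtained the corresponding theorem for the affine Lie superalgebras
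\begin{equation}\label{eq:g}
\osp(1|2n)^{(1)},\qquad \Sl(1|2n)^{(2)},\qquad \osp(2|2n)^{(2)},\qquad n\ge1.
\end{equation}
This paper gives a simpler proof of their theorem, including the explicit form of the isomorphism. The printed statement needs a few corrections, which are listed in Remark \ref{rem:print}.

\smallskip
\noindent\textbf{1.1.}
The proof in \cite{XZ} compares $\g$ with the ordinary affine Lie algebra $\g'$ that has the same Cartan matrix. It enlarges the two presentations on each side to four smash products with a group algebra. It then imports the quantum correspondences of \cite{Zh,XZ1}, given by separate formulae in the three series, and constructs a second correspondence for the loop generators. Finally it composes these with Drinfeld's isomorphism for $\g'$ and descends from the smash products. We know of no other proof for all of \eqref{eq:g}. The braid group proof of Wu, Lin and Zhang \cite{WLZ} concerns $\osp(2m+1|2n)^{(1)}$ with $m\ge1$.

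\smallskip
\noindent\textbf{1.2.}
We use neither smash products nor the quantum correspondences. We keep the vector space of the ordinary algebra at $t=-q$ and change its product to $x\circ y=\pm xy$. Signs depending only on weights cannot work, because they leave the relations between $k_i$ and $e_j$ unchanged. However, there is a second grading, modulo $2$, in which $f_i$ and $k_i$ have degree $\alpha_i$ and $e_i$ has degree $0$. With both gradings, one sign rule turns $t$-brackets into super $q$-brackets (Lemma \ref{lem:bracket}). The two presentations of the ordinary algebra thereby become the two presentations of the superalgebra.

The only external input is Drinfeld's theorem for the purely even algebras, Theorem \ref{thm:even}. It is also an input of \cite{XZ}, and we do not reprove it. Given that theorem, the whole proof is in Sections \ref{sec:twist} and \ref{sec:proof}, where every defining relation is checked.

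\smallskip
\noindent\textbf{1.3.}
The passage from $q$ to $-q$ is due to Zhang \cite{Zh}, and the alternating rescaling of loop generators in \eqref{eq:sub} is taken from \cite{XZ}. Twisting a product by a bicharacter is a standard device \cite{Sch,AST}. Clark, Fan, Li and Wang \cite{CFLW} used it to compare halves of quantum groups and supergroups; for the whole algebras they pass to modified forms or enlarge the Cartan part. Closest in method is the work of Martin and Tsymbaliuk \cite{MT}, who transport Drinfeld's isomorphism to two-parameter quantum groups by twisting Cartan-doubled algebras. Our contribution is the twist \eqref{eq:beta}, which reaches the superalgebras from the ordinary algebras themselves.

\smallskip
We work over $K=\C(q^{1/2})$ and put $t^{1/2}=\sqrt{-1}\,q^{1/2}$.

\section{Drinfeld realisations of quantum affine superalgebras}

Let $L=\Z^n$, with orthonormal basis $\ve_1,\dots,\ve_n$. Put $\alpha_i=\ve_i-\ve_{i+1}$ for $1\le i<n$, and $\alpha_n=\ve_n$. To each $\g$ we attach an affine Lie algebra $\g'$, a word $(i_1,\dots,i_m)$ with sum $\theta=\alpha_{i_1}+\dots+\alpha_{i_m}$, and an integer $d$:
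\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\g&\g'&(i_1,\dots,i_m)&\theta&d\\ \hline
\osp(1|2n)^{(1)}&A_{2n}^{(2)}&(1,2,\dots,n,n,\dots,2,1)&2\ve_1&1\\
\Sl(1|2n)^{(2)}&B_n^{(1)}&(2,\dots,n,n,\dots,2,1)&\ve_1+\ve_2&1\\
\osp(2|2n)^{(2)}&D_{n+1}^{(2)}&(1,2,\dots,n)&\ve_1&2
\end{array}
\]
For $n=1$ the first word is $(1,1)$, and the last two rows both have the word $(1)$, $\theta=\ve_1$ and $\g'=A_1^{(1)}$. We suppress the null root and write $\alpha_0=-\theta$. Set $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$.

Our superalgebras are graded by weights in $L$, and an element of weight $\mu$ has parity $p(\mu)=\sum_i\mu_i$ modulo $2$. This gives the usual parities of the simple roots. For $x,y$ of weights $\mu,\nu$ and $c\in K$, write
\[
[x,y]_c=xy-(-1)^{p(\mu)p(\nu)}c\,yx,\qquad [x,y]=[x,y]_1,\qquad \Ad_x(y)=[x,y]_{q^{(\mu,\nu)}}.
\]
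For $x=e_i$ or $f_i$ below, this is the operator $\Ad_x$ of \cite{XZ}.

\subsection{The two presentations}

\begin{defi}\label{def:DJ}
The superalgebra $\U_q(\g)$ has generators $e_i,f_i,k_i^{\pm1}$ $(0\le i\le n)$ of weights $\alpha_i,-\alpha_i,0$. The $k_i^{\pm1}$ commute, $k_ik_i^{-1}=1$, and
\begin{gather}
[k_i,e_j]_{q^{(\alpha_i,\alpha_j)}}=[k_i,f_j]_{q^{-(\alpha_i,\alpha_j)}}=0,\label{eq:ke}\\
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\label{eq:ef}\\
\Ad_{e_i}^{1-a_{ij}}(e_j)=\Ad_{f_i}^{1-a_{ij}}(f_j)=0\qquad(i\ne j).\label{eq:serre}
\end{gather}
We write $\hU_q(\g)=\U_q(\g)\oplus\U_q(\g)z$ for the extension by a central element $z$ of weight $0$ with $z^2=k_0k_{i_1}\cdots k_{i_m}$.
\end{defi}

Let $\mathcal I_\g$ consist of the pairs $(i,r)$ with $1\le i\le n$ and $r\in\Z$ such that $d\mid r$ if $i<n$. For $(i,j)\ne(n,n)$, put $d_{ij}=d$ and
\begin{equation}\label{eq:u}
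u_{i,j,r}=d\,\bigl(q^{r(\alpha_i,\alpha_j)/d}-q^{-r(\alpha_i,\alpha_j)/d}\bigr)\ \text{ if } d\mid r,\qquad u_{i,j,r}=0\ \text{ otherwise}.
\end{equation}
Put $d_{nn}=1$ and
\begin{equation}\label{eq:unn}
u_{n,n,r}=\begin{cases}
q^{2r}-q^{-2r}-q^r+q^{-r},&\g=\osp(1|2n)^{(1)},\\
(-1)^r(q^r-q^{-r}),&\text{otherwise}.
\end{cases}
\end{equation}
The symbol $\sym$ denotes the sum over all permutations of the indices $r_1,r_2,\dots$.

\begin{defi}\label{def:D}
The superalgebra $\U^D_q(\g)$ has generators $\xi^\pm_{i,r}$ of weight $\pm\alpha_i$, for $(i,r)\in\mathcal I_\g$. It also has generators of weight $0$, namely $\kappa_{i,r}$ for $(i,r)\in\mathcal I_\g$ with $r\neq0$, $\gamma_i^{\pm1}$ for $1\le i\le n$, and $\gamma^{\pm1/2}$. The following relations are imposed whenever the generators on their left sides exist.

\noindent(1) The $\gamma^{\pm1/2}$ are central, the $\gamma_i^{\pm1}$ commute, $\gamma^{1/2}\gamma^{-1/2}=\gamma_i\gamma_i^{-1}=1$, and
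\begin{gather}
[\gamma_i,\xi^\pm_{j,r}]_{q^{\pm(\alpha_i,\alpha_j)}}=0,\label{eq:gx}\\
[\kappa_{i,r},\xi^\pm_{j,s}]=\pm\frac{u_{i,j,r}\,\gamma^{\mp|r|/2}}{r(q_i-q_i^{-1})}\,\xi^\pm_{j,r+s},\qquad
[\kappa_{i,r},\kappa_{j,s}]=\frac{\delta_{r+s,0}\,u_{i,j,r}(\gamma^r-\gamma^{-r})}{r(q_i-q_i^{-1})(q_j-q_j^{-1})},\label{eq:hx}\\
[\xi^+_{i,r},\xi^-_{j,s}]=\delta_{ij}\frac{\gamma^{(r-s)/2}\hk^+_{i,r+s}-\gamma^{(s-r)/2}\hk^-_{i,r+s}}{q_i-q_i^{-1}}.\label{eq:xx}
\end{gather}
Here symbols indexed outside $\mathcal I_\g$ denote zero, and
\[
\sum_{r\in\Z}\hk^\pm_{i,\pm r}v^r=\gamma_i^{\pm1}\exp\Bigl(\pm(q_i-q_i^{-1})\sum_{r>0}\kappa_{i,\pm r}v^r\Bigr).
\]

\noindent(2) Serre relations. For each choice of sign, write $x_{i,r}=\xi^\pm_{i,r}$.
\begin{itemize}
\item[(A)] If $|i-j|\le1$ and $(\g,i,j)\ne(\osp(1|2n)^{(1)},n,n)$, then
\[
\Ad_{x_{i,r\pm d_{ij}}}(x_{j,s})+\Ad_{x_{j,s\pm d_{ij}}}(x_{i,r})=0.
\]
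\item[(B)] If $n\ne i\ne j$ and $\ell=1-a_{ij}$, then $\sym\,\Ad_{x_{i,r_1}}\cdots\Ad_{x_{i,r_\ell}}(x_{j,s})=0$.
\item[(C)] The same holds for $i=n$ if $j<n-1$, or if $j=n-1$ and $\g=\Sl(1|2n)^{(2)}$.
\item[(D)] If $\g=\osp(1|2n)^{(1)}$, then
\begin{gather*}
\sym\,[[x_{n,r_1\pm1},x_{n,r_2}]_q,x_{n,r_3}]_{q^2}=0,\\
\sym\bigl([x_{n,r_1\pm2},x_{n,r_2}]_q-q^2[x_{n,r_1\pm1},x_{n,r_2\pm1}]_{q^{-3}}\bigr)=0,\\
\begin{aligned}
\sym\bigl(&q\,[[x_{n,r_1\pm1},x_{n,r_2}]_q,x_{n-1,s}]_{q^{-2}}\\
&+(q+q^{-1})[[x_{n-1,s},x_{n,r_1\pm1}]_q,x_{n,r_2}]\bigr)=0.
\end{aligned}
\end{gather*}
\item[(E)] If $\g=\osp(2|2n)^{(2)}$, then $\sym\,[[x_{n-1,s},x_{n,r_1\pm1}]_q,x_{n,r_2}]=0$.
\end{itemize}
\end{defi}

Expanding (B) and (C) gives the usual sums with Gaussian coefficients. In \cite{XZ}, relation (A) is also imposed for $|i-j|>1$, where both of its terms vanish by (B).

\subsection{The main theorem}

Put
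\[
\gamma_\g=\gamma_{i_1}\cdots\gamma_{i_m},\qquad
Y^\pm=\Ad_{\xi^\pm_{i_1,0}}\cdots\Ad_{\xi^\pm_{i_{m-1},0}}\bigl(\xi^\pm_{i_m,\mp1}\bigr).
\]

\begin{theo}[Xu--Zhang]\label{thm:main}
For each $\g$ in \eqref{eq:g} there is an isomorphism of superalgebras $\Psi:\hU_q(\g)\to\U^D_q(\g)$ given by
\begin{equation}\label{eq:Psi}
\begin{gathered}
e_i\mapsto\xi^+_{i,0},\qquad f_i\mapsto\xi^-_{i,0},\qquad k_i\mapsto\gamma_i\quad(1\le i\le n),\qquad z\mapsto\gamma^{1/2},\\
e_0\mapsto Y^-\gamma\gamma_\g^{-1},\qquad f_0\mapsto c_\g\,\gamma^{-1}\gamma_\g Y^+,\qquad k_0\mapsto\gamma\gamma_\g^{-1},
\end{gathered}
\end{equation}
where $c_\g\in K^\times$ is determined by \eqref{eq:ef} with $i=j=0$.
\end{theo}

\begin{rem}\label{rem:print}
This is \cite[Theorem 2.3]{XZ}, with the following corrections to the text of February 2018.
\begin{enumerate}
\item The element $z$ is left out there, but it is needed. The automorphism of $\U^D_q(\g)$ that sends $\gamma^{1/2}\mapsto-\gamma^{1/2}$ and $\kappa_{i,r}\mapsto(-1)^r\kappa_{i,r}$, and fixes all $\xi^\pm_{i,r}$ and $\gamma_i$, fixes the images of all $e_i,f_i,k_i$. Thus Theorem \ref{thm:main} identifies $\U_q(\g)$ itself with the fixed subalgebra of this automorphism.
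\item The leading sign in \eqref{eq:hx} and the range of (C) are taken from the version in terms of currents, \cite[Lemma 2.5]{XZ}. For $j<n-1$, the sum printed in (C) makes $x_{n,r}$ and $x_{j,s}$ anticommute, whereas (B) makes them commute. We use the commutator.
\item In the last relation of (D), the parameter $q^{-2}=q_n^{-4}$ is printed as $q_n^4$. The same misprint occurs in the ordinary relation quoted there, whose correct form is (S2) in \cite[Notation 3.9]{Da2}.
\item In the first two series, the printed image of $f_0$ has $\Ad_{\xi^+_{n,0}}$ only once. Its weight requires this operator twice, as for $e_0$.
\end{enumerate}
\end{rem}

\section{Sign twists for Drinfeld realisations}

\subsection{Ordinary quantum affine algebras}

Define algebras $\U'$ and $\mathrm D'$ by the presentations of $\hU_q(\g)$ and $\U^D_q(\g)$, with two changes. All generators are declared even, and $q^{1/2}$ is replaced by $t^{1/2}$ everywhere except in the scalars \eqref{eq:unn}. We mark the new generators, elements and scalars by primes, and put $t_i=t^{(\alpha_i,\alpha_i)/2}$. In terms of $t$, the unchanged scalars read
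\[
u'_{n,n,r}=u_{n,n,r}=\begin{cases}
(t^r-t^{-r})(t^r+t^{-r}-(-1)^r),&\g'=A_{2n}^{(2)},\\
t^r-t^{-r},&\text{otherwise}.
\end{cases}
\]
Thus $\U'$ is the Drinfeld--Jimbo algebra of $\g'$ with $z'$ adjoined, and $\mathrm D'$ is its Drinfeld realisation.

\begin{theo}[\cite{Dr,Be,Da1,Da2}]\label{thm:even}
There is an algebra isomorphism $\rho:\U'\to\mathrm D'$ given by the primed version of \eqref{eq:Psi}, up to nonzero scalar factors in the images of $e'_0$ and $f'_0$.
\end{theo}

Section \ref{sec:dict} shows how to read this form of the theorem from \cite{Da2}.

\subsection{The twist}\label{sec:twist}

Grade $\U'$ and $\mathrm D'$ by $\Gamma=L\times L/2L$ as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{generator}&e'_i,\ \xi'^+_{i,r}&f'_i,\ \xi'^-_{i,r}&k_i'^{\pm1},\ \gamma_i'^{\pm1}&z',\ \gamma'^{\pm1/2},\ \kappa'_{i,r}\\ \hline
\text{degree}&(\alpha_i,0)&(-\alpha_i,\alpha_i)&(0,\alpha_i)&(0,0)
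\end{array}
\]
All the defining relations are homogeneous, and the first component of the degree is the weight. Put $\langle\mu,\nu\rangle=\sum_{i<j}\mu_i\nu_j$, so that
\begin{equation}\label{eq:key}
\langle\mu,\nu\rangle+\langle\nu,\mu\rangle+(\mu,\nu)=p(\mu)p(\nu).
\end{equation}
For elements $x,y$ of degrees $(\mu,\mu'),(\nu,\nu')$ in a $\Gamma$-graded algebra $A$, define
\begin{equation}\label{eq:beta}
x\circ y=\beta(x,y)\,xy,\qquad\beta(x,y)=(-1)^{\langle\mu,\nu\rangle+(\mu',\nu)}.
\end{equation}
The exponent is bilinear in the degrees, so $\circ$ is associative. Let $A^\beta$ denote $A$ with this product, regarded as a superalgebra with parity $p(\wt x)$. We write $[\ ,\ ]^\circ_c$ for its super bracket. Brackets taken in $A$ are ordinary ones.

\begin{lem}\label{lem:pres}
Let $F$ be a free algebra on homogeneous generators, and let $A$ be its quotient by the ideal generated by a set $R$ of homogeneous elements. Then $F^\beta$ is free on the same generators, and $A^\beta$ is its quotient by the ideal generated by $R$.
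\end{lem}

\begin{proof}
A $\circ$-product of homogeneous elements equals their ordinary product up to sign. So the $\circ$-words in the generators form a basis of $F$, and $R$ generates the same ideal for both products.
\end{proof}

\begin{lem}\label{lem:bracket}
If $x,y$ have degrees $(\mu,\mu'),(\nu,\nu')$, then
\[
[x,y]^\circ_c=\beta(x,y)\,[x,y]_{\eta c},\qquad\text{where }\ \eta=(-1)^{(\mu,\nu)+(\mu',\nu)+(\mu,\nu')}.
\]
\end{lem}

\begin{proof}
The left side is $\beta(x,y)\bigl(xy-(-1)^{p(\mu)p(\nu)}\beta(x,y)\beta(y,x)\,c\,yx\bigr)$. Now apply \eqref{eq:key}.
\end{proof}

Call $x$ \emph{positive} if $\mu'=0$, and \emph{negative} if $\mu'\equiv\mu$ modulo $2L$. If $x$ and $y$ are both positive or both negative, then so is their bracket, and $\eta=(-1)^{(\mu,\nu)}$. Hence
\begin{equation}\label{eq:qt}
[x,y]^\circ_{q^k}=\beta(x,y)\,[x,y]_{t^k}\qquad\text{whenever } k\equiv(\mu,\nu)\pmod 2.
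\end{equation}
Iterating \eqref{eq:qt} gives the following rule.

\begin{itemize}
\item[$(*)$] Take an iterated super bracket in $A^\beta$ whose entries $y_1,\dots,y_\ell$, read from left to right, are all positive or all negative. Suppose each of its brackets satisfies the congruence in \eqref{eq:qt}. Then it equals $\prod_{a<b}\beta(y_a,y_b)$ times the same bracket in $A$ with $t$ in place of $q$.
\end{itemize}

Choose $\omega\in\C$ with $\omega^d=-1$, and put
\[
\lambda_i=\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}},\qquad b_i=(-1)^{\langle\alpha_i,\alpha_i\rangle}\lambda_i.
\]

\begin{prop}\label{prop:twist}
We have $\hU_q(\g)\cong(\U')^\beta$ and $\U^D_q(\g)\cong(\mathrm D')^\beta$ as superalgebras, under the identifications
\begin{equation}\label{eq:sub}
\begin{gathered}
e_i=e'_i,\quad f_i=b_if'_i,\quad k_i=k'_i,\quad z=z',\quad\gamma_i=\gamma'_i,\quad\gamma^{1/2}=\gamma'^{1/2},\\
\xi^+_{i,r}=\omega^{ir}\xi'^+_{i,r},\qquad\xi^-_{i,r}=\omega^{ir}b_i\,\xi'^-_{i,r},\qquad\kappa_{i,r}=\omega^{ir}\lambda_i\kappa'_{i,r}.
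\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The substitution \eqref{eq:sub} only rescales generators. By Lemma \ref{lem:pres}, it suffices to show that each unprimed relation, computed with $\circ$ in the free algebra, is a nonzero multiple of its primed counterpart.

\emph{Relations involving generators of weight zero.}
We have $x\circ y=xy$ if $y$ has weight $0$ or $x$ has degree $0$. So the relations of invertibility, commutativity and centrality are unchanged, as is the relation for $z^2$. It also follows that $\hk^\pm_{i,r}=\omega^{ir}\hk'^\pm_{i,r}$. For $x=k'_i$ or $\gamma'_i$, Lemma \ref{lem:bracket} has $\eta=(-1)^{(\alpha_i,\nu)}$, which changes $q^{(\alpha_i,\nu)}$ into $t^{(\alpha_i,\nu)}$. This settles \eqref{eq:ke} and \eqref{eq:gx}.

Commutators with $\kappa'_{i,r}$ are not affected by the twist. Hence both relations \eqref{eq:hx} match, provided that
\[
u_{i,j,r}=\omega^{(i-j)r}u'_{i,j,r}.
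\]
This holds by definition for $i=j=n$. In the other cases both sides vanish unless $d\mid r$ and $|i-j|\le1$. Then $(\alpha_i,\alpha_j)\equiv i-j$ modulo $2$, so replacing $q$ by $-q$ multiplies \eqref{eq:u} by $(-1)^{(i-j)r/d}=\omega^{(i-j)r}$, as required.

\emph{Mixed relations.}
If $x$ is positive and $y$ is negative, then $\eta=1$, so $[x,y]^\circ=\beta(x,y)[x,y]$. This settles \eqref{eq:ef} and \eqref{eq:xx} for $i\ne j$. For $i=j$ we have $\beta(x,y)b_i=\lambda_i$. Thus these two relations are $\lambda_i$ and $\omega^{i(r+s)}\lambda_i$ times the primed ones.

\emph{Serre relations.}
Every bracket in \eqref{eq:serre} and (A)--(E) satisfies the congruence in \eqref{eq:qt}. For $\Ad$ this holds by definition. For (D) and (E) it follows from
\[
(\alpha_n,\alpha_n)=1,\qquad(\alpha_{n-1},\alpha_n)=-1.
\]
So $(*)$ applies to every term, and we need only compare the scalar factors of the terms within each relation. In every relation except (A), all terms have the same total loop index at each node, so \eqref{eq:sub} rescales them equally.

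The relations \eqref{eq:serre}, (B), (C), (E) and the first relation of (D) each consist of one iterated bracket, possibly symmetrised in the loop indices. For these there is nothing to compare.

Write $\beta_{ij}=\beta(x_{i,r},x_{j,s})$. In the second relation of (D), both terms acquire $\beta_{nn}$, and the coefficient $q^2$ equals $t^2$. In the third, the terms acquire $\beta_{nn}\beta_{n,n-1}^2$ and $\beta_{n-1,n}^2\beta_{nn}$, which are equal. Its coefficients $q$ and $q+q^{-1}$ are the negatives of $t$ and $t+t^{-1}$, so it matches as well.

In (A) with $i=j$, the two terms acquire the same factor. For $|i-j|=1$ they acquire a common factor times $(-1)^i\beta_{ij}$ and $(-1)^j\beta_{ji}$ respectively, since $\omega^{\pm d}=-1$. These agree, because \eqref{eq:key} gives
\[
\beta_{ij}\beta_{ji}=(-1)^{p(\alpha_i)p(\alpha_j)+(\alpha_i,\alpha_j)}=-1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

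The elements $Y'^+$, $Y'^-$ and $\gamma'^{\pm1}_\g$ have degrees $(\theta,0)$, $(-\theta,\theta)$ and $(0,\theta)$. Since $\alpha_0=-\theta$, the isomorphism $\rho$ of Theorem \ref{thm:even} preserves the degree of every generator. It is therefore also an isomorphism of superalgebras $(\U')^\beta\to(\mathrm D')^\beta$. By Proposition \ref{prop:twist}, it is an isomorphism $\hU_q(\g)\to\U^D_q(\g)$.

By \eqref{eq:sub}, this map agrees with \eqref{eq:Psi} on all generators except possibly $e_0$ and $f_0$. By $(*)$, $Y^\pm$ is a nonzero multiple of $Y'^\pm$. Hence
\[
e_0\mapsto a\,Y^-\gamma\gamma_\g^{-1},\qquad f_0\mapsto b\,\gamma^{-1}\gamma_\g Y^+
\]
for some $a,b\in K^\times$. Precomposing with the automorphism $e_0\mapsto a^{-1}e_0$, $f_0\mapsto af_0$ gives $\Psi$, with $c_\g=ab$. Finally, $k_0-k_0^{-1}\ne0$, because this holds in $\U'$. So \eqref{eq:ef} determines $c_\g$. \qed

\subsection{Comments on Theorem \ref{thm:even}}\label{sec:dict}

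The theorem was stated with explicit formulae in \cite{Dr}, and is quoted in that form in \cite{XZ}. The complete proof in \cite{Da1,Da2} describes the inverse map. For the reader's convenience we reconcile the two. This subsection concerns only ordinary algebras, so we drop the primes. We also restore the null root $\delta=\alpha_0+\theta$.

Damiani's $q$, $C$, $X^\pm_{i,r}$ and $H_{i,r}$ are our $t^{1/2}$, $\gamma$, $\xi^\pm_{i,r}$ and $\gamma^{r/2}\kappa_{i,r}$. With $C^{1/2}$ adjoined, her Drinfeld algebra is ours \cite[Definition 3.1 and Remarks 3.6, 3.7, 3.10]{Da2}. She proves that the map $\psi$ of \cite[Definition 4.1]{Da2} is an isomorphism onto the Drinfeld--Jimbo algebra. With $j=i_m$, it satisfies
\[
\xi^+_{i,0}\mapsto e_i,\quad\xi^-_{i,0}\mapsto f_i,\quad\gamma_i\mapsto k_i,\quad\gamma\mapsto k_\delta,\quad\xi^-_{j,1}\mapsto\pm T_\tau(f_j).
\]
Here $T$ is the braid group action, and $\tau$ is the translation $\alpha_i\mapsto\alpha_i-\delta_{ij}\delta$ $(1\le i\le n)$. It remains to see that
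\begin{equation}\label{eq:node}
\psi(Y^-)\in K^\times e_0k_0^{-1},\qquad\psi(Y^+)\in K^\times k_0f_0.
\end{equation}
The second statement follows from the first. Indeed $\psi$ commutes with the anti-involution $\Omega$ that inverts $t^{1/2}$ and the $k_i$ and interchanges $e_i$ with $f_i$, and $\xi^+_{i,r}$ with $\xi^-_{i,-r}$ \cite[Remark 4.2]{Da2}. This $\Omega$ sends $Y^-$ to a nonzero multiple of $Y^+$.

Let $\U^+$ be generated by the $e_i$. Lusztig's right and left skew derivations $r_i$ and ${}_lr$ of $\U^+$ commute with each other, and
\[
[y,f_i]=\frac{r_i(y)k_i-k_i^{-1}\,{}_ir(y)}{t_i-t_i^{-1}},\qquad\ker{}_ir=\{y\in\U^+:T_i(y)\in\U^+\}
\]
by \cite[Propositions 3.1.6 and 38.1.6]{Lu}. Put $N=\bigcap_{i=1}^n\ker{}_ir$. For $y\in N$ of weight $\mu$ and $1\le i\le n$, we obtain
\begin{equation}\label{eq:N}
\Ad_{f_i}(yk_\mu^{-1})=[f_i,y]k_\mu^{-1}\in Nk_{\mu-\alpha_i}^{-1}.
\end{equation}
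Write $\tau=ws_j$. Since $\tau\alpha_j<0$, we have $T_\tau(f_j)=-k_{\delta-\alpha_j}^{-1}T_w(e_j)$, with $T_w(e_j)\in\U^+$. For $1\le i\le n$, the roots $w^{-1}\alpha_i=s_j(\alpha_i+\delta_{ij}\delta)$ and $s_iw\alpha_j=\delta-s_i\alpha_j$ are positive. Hence $T_iT_w(e_j)=T_{s_iw}(e_j)\in\U^+$, so $T_w(e_j)\in N$. Repeated use of \eqref{eq:N} now gives $\psi(Y^-)\in\U^+_{\alpha_0}k_0^{-1}=Ke_0k_0^{-1}$.

To see that $\psi(Y^-)\ne0$, specialise $t^{1/2}$ and the $k_i$ to $1$ \cite[Remark 2.4]{Da2}. Then $T_\tau(f_j)$ becomes a nonzero root vector of $\g'$, and $\Ad_{f_i}$ becomes $\operatorname{ad}f_i$. The successive weights $\delta-\alpha_{i_a}-\dots-\alpha_{i_m}$ are all real roots, so their root spaces are one-dimensional. Moreover $[f_i,\g'_\mu]\ne0$ whenever $\mu$ and $\mu-\alpha_i$ are roots \cite[Proposition 3.6]{Kac}. So every step is nonzero, which proves \eqref{eq:node}. Thus $\rho=\psi^{-1}$, extended by $z\mapsto\gamma^{1/2}$, has the form stated in Theorem \ref{thm:even}.

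\end{document}
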